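\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The derivative of self-intersection local time of fractional Brownian motion and its Tanaka formula, for every Hurst parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung and Markowsky constructed a derivative of self-intersection local time (DSLT) for fractional Brownian motion and proved its Tanaka formula, in $L^2$ and for Hurst parameter $H<2/3$. We treat all $H\in(0,1)$. For $H<2/3$ the DSLT exists in every $L^p$, it is jointly H\"older continuous apart from an explicit jump, and the formula holds almost surely for all times and levels at once. For $H\ge2/3$ the approximations diverge, and after rescaling they converge stably to a Brownian motion time-changed by a weighted self-intersection local time. This confirms the critical value conjectured by Jung and Markowsky, but disproves the conjectured normality of the limit. The Tanaka formula nevertheless persists for $H\ge2/3$ in the Watanabe spaces of order less than $1/H-3/2$, and this order is sharp.
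\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a standard one-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and let $L^x_t$ be its jointly continuous local time. In the Brownian case, Rogers and Walsh \cite{RW} examined the time $\int_0^t1_{[0,\infty)}(B_t-B_r)\,dr$ which the path has spent below its current position. Rosen \cite{Rosen} connected this process with a derivative of self-intersection local time (DSLT), and Markowsky \cite{Mark} proved the Tanaka formula which expresses the connection. After a first extension to fBm in \cite{YYL}, Jung and Markowsky \cite{JM} found the correct fractional version. A formal application of the fractional It\^o formula to $s\mapsto\frac12\sgn(B_s-B_r-y)$, followed by integration in $r$, gives
\begin{equation}\label{tanaka}
H\alpha'_t(y)+\frac12\sgn(y)\,t=\int_0^tL_s^{B_s-y}\,dB_s-\frac12\int_0^t\sgn(B_t-B_r-y)\,dr .
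\end{equation}
Here $\sgn(0)=0$, the stochastic integral is of Wick--It\^o--Skorohod (WIS) type, and $\alpha'_t(y)$ stands for the limit as $\eps\to0$ of\footnote{In \cite{JM} a factor $H$ appears both in the definition and in the formula. We keep it only in the formula, in agreement with the definition in \cite{JM2}.}
\begin{equation}\label{def}
\alpha'_{t,\eps}(y):=-\int_0^t\int_0^sf'_\eps(B_s-B_r-y)\,(s-r)^{2H-1}\,dr\,ds,
\end{equation}
where $f_\eps(x):=(2\pi\eps)^{-1/2}e^{-x^2/2\eps}$.

The main results of \cite{JM} say that for $H<2/3$ this limit exists in $L^2$ and \eqref{tanaka} holds in $L^2$, for each fixed $(t,y)$. Three problems were left there. The first is joint continuity in $(t,y)$, once the jump at $y=0$ is removed. The second is the conjecture that $2/3$ is critical, and that $\alpha'_{t,\eps}(0)$ is asymptotically normal when rescaled by a power of $\log(1/\eps)$ for $H=2/3$, or by a power of $\eps$ for $H>2/3$. The third is whether, beyond the critical value, the stochastic integral in \eqref{tanaka} lies in $L^2$, or at least in the space of Hida distributions.

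Later work has concentrated on a different process $\hat\alpha'_t(y)$, obtained by deleting the kernel $(s-r)^{2H-1}$ from \eqref{def}. It exists in $L^2$ for $H<2/3$, while higher moments and H\"older continuity were obtained for $H<1/2$ in \cite{JM2}. See \cite{Yu,DM,DMWY} for higher derivatives and exponential integrability. Normal limits for the approximations of $\hat\alpha'_t(0)$ were proved by Jaramillo and Nualart \cite{JN} for $H>2/3$ and by Yu \cite{Yu} for $H=2/3$. These two theorems establish the analogue of the conjecture for $\hat\alpha'$, and they hold because the first Wiener chaos dominates. The kernel in \eqref{def} removes the divergence of the first chaos, and we shall see that the answer then changes. To our knowledge, all three problems have remained open for the process which occurs in \eqref{tanaka}, except in the Brownian case.

The following three theorems solve them in turn. Put $F_\eps(x):=\int_0^xf_\eps(u)\,du$.

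\begin{theorem}\label{thm1}
Let $0<H<2/3$. Then $\alpha'_{t,\eps}(y)\to\alpha'_t(y)$ in $L^p$ for every $p<\infty$. Almost surely,
\[
H\alpha'_{t,\eps}(y)+F_\eps(y)\,t\longrightarrow H\alpha'_t(y)+\tfrac12\sgn(y)\,t
\]
locally uniformly in $(t,y)\in[0,\infty)\times\R$. The limit is jointly locally H\"older continuous, of any order less than $\min(1,\frac32(1-H))$ in $t$ and of any order less than $\min(1,\frac1H-\frac32)$ in $y$.
\end{theorem}

For $H\ge2/3$ we need the weighted self-intersection local time
\begin{equation}\label{Lambda}
\Lambda_t(y):=\int_0^t\int_0^s(s-r)^{4H-2}\,L^{B_s-y}(dr)\,ds,
\end{equation}
where $L^x(dr)$ is the Stieltjes measure of $r\mapsto L^x_r$. Formally, $L^{B_s-y}(dr)=\delta(B_s-B_r-y)\,dr$. We also set
\[
b_H:=\int_\R e^{-|v|^{2H}/2}\,dv,\qquad
\sigma_\eps^2:=\frac{b_H^2}{2\pi}\times
\begin{cases}
\log(1/\eps),&H=2/3,\\[2pt]
\Gamma(\frac32-\frac1H)\,\eps^{\frac1H-\frac32},&H>2/3.
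\end{cases}
\]

\begin{theorem}\label{thm2}
Let $2/3\le H<1$, $y\in\R$ and $T>0$. As $\eps\to0$,
\[
\big(\sigma_\eps^{-1}\alpha'_{t,\eps}(y)\big)_{t\le T}\longrightarrow\big(\widetilde W_{\Lambda_t(y)}\big)_{t\le T}
\]
stably in law in $C[0,T]$, where $\widetilde W$ is a Brownian motion independent of $B$. For each $t>0$ the law of $\widetilde W_{\Lambda_t(y)}$ is neither degenerate nor normal. In particular, $\alpha'_{t,\eps}(y)$ is not tight along any sequence $\eps\to0$.
\end{theorem}

So the threshold and the type of normalization are as predicted in \cite{JM}, but the limit law is not. Although the approximations do not converge as random variables when $H\ge2/3$, they do converge in the Watanabe spaces $\D^{\kappa,2}$ of suitable negative order. These spaces, recalled in Section \ref{sec:tanaka}, are contained in the space of Hida distributions.

\begin{theorem}\label{thm3}
The Tanaka formula \eqref{tanaka} is valid for every $H\in(0,1)$, in the following sense.
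\begin{itemize}
\item[(i)] If $H<2/3$, it holds in every $L^p$, $p<\infty$. The stochastic integral has a jointly continuous version, for which \eqref{tanaka} holds almost surely for all $(t,y)$ simultaneously.
\item[(ii)] If $H\ge2/3$ and $\kappa<\frac1H-\frac32$, then for all $(t,y)$ the limit $\alpha'_t(y)$ of \eqref{def} exists in $\D^{\kappa,2}$, and \eqref{tanaka} holds in that space. For $y=0$ and $t>0$, neither the DSLT nor the stochastic integral belongs to $\D^{1/H-3/2,\,2}$. In particular, neither belongs to $L^2$.
\end{itemize}
\end{theorem}

All three proofs depend on one moment inequality, Proposition \ref{main}. It is obtained by cutting the triangle $\{r<s\}$ into dyadic pieces, as Rosen \cite{Rosen} did for Brownian motion. The appendix of \cite{JM2} proposes this route for fBm and bounds a single piece; our Lemma \ref{rect} refines that bound. What was missing is a substitute for the independence of the pieces. We split their sum into martingale differences and conditional expectations, in the spirit of stochastic sewing \cite{Le}. Mixed normal limits are known for the $L^2$ modulus of Brownian local time \cite{CLMR} and for single time integrals of functions of fBm \cite{HNX,JNNP}. Like \cite{JNNP}, we combine Fourier analysis with a martingale limit theorem. The double integral calls for one more ingredient, a law of large numbers over frequencies for the occupation measure.

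Sections \ref{sec:exist}, \ref{sec:limit} and \ref{sec:tanaka} contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, respectively. The Gaussian estimates which they use are proved in two appendices. As a byproduct, a remark in Section \ref{sec:exist} extends the moment and continuity results of \cite{JM2}, for the centered version of $\hat\alpha'$, to all $H<2/3$.

\section{Existence and joint continuity of $\alpha'_t(y)$}\label{sec:exist}

All times below lie in $[0,T]$, where $T$ is a fixed positive integer, unless we say otherwise. The letters $C,c$ denote positive constants which may depend on $H$, $T$ and the exponents under discussion. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $X^\circ:=X-\E X$. We use the Mandelbrot--Van Ness representation
\begin{equation}\label{mvn}
B_t=\int_\R\big(K(t-v)-K(-v)\big)\,dW_v,\qquad K(v)=c_Hv^{H-1/2}1_{\{v>0\}},
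\end{equation}
where $W$ is a two-sided Brownian motion. For $u\in\R$, let $\FF_u$ be the completed $\sigma$-field generated by the increments of $W$ before time $u$, and let $\E_u:=\E[\,\cdot\,|\FF_u]$.

For a measurable complex kernel $k$, set
\[
X_t(k):=\int_0^t\int_0^s\int_\R k(r,s,\xi)\,e^{i\xi(B_s-B_r)}\,d\xi\,dr\,ds .
\]
Fourier inversion shows that $\alpha'_{t,\eps}(y)=X_t(k)$ for
\begin{equation}\label{kernel}
k(r,s,\xi)=\frac{-i}{2\pi}(s-r)^{2H-1}G_\eps(\xi)e^{-i\xi y},\qquad G_\eps(\xi):=\xi e^{-\eps\xi^2/2}.
\end{equation}
The dependence on $\xi$ will be measured by
\[
[q]_\theta:=\Big(\int_\R q(\xi)^2(1+|\xi|)^{-2\theta}\,d\xi\Big)^{1/2}.
\]
The proof of the next inequality is given in Appendix \ref{app:mom}.

\begin{proposition}\label{main}
Let $0<H<1$, $\beta>-1$ and $0\le\theta\le1/H$, and assume that
\[
\chi:=\beta+2-\tfrac H2-H\theta>\max(H,\tfrac12).
\]
Let $0<\nu\le\min(1,\frac32-H\theta)$ with $\nu<\chi$. There is $c_0>0$, depending only on these parameters, with the following property. If $q\ge0$ is even and integrable, $0<\delta\le T$, and
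\[
|k(r,s,\xi)|\le(s-r)^\beta\,1_{\{s-r\le\delta\}}\,q(\xi),
\]
then for every $p<\infty$
\[
\|X_t(k)^\circ-X_{t'}(k)^\circ\|_p\le C\,\delta^{c_0}\,|t-t'|^\nu\,[q]_\theta,
\]
where $C$ does not depend on $k,q,\delta,t,t'$.
\end{proposition}

The mean can be computed exactly for every $H$. We have $\E f'_\eps(B_s-B_r-y)=-f'_{\eps+(s-r)^{2H}}(y)$ and $\partial_aF_a=\frac12f'_a$, so
\begin{equation}\label{mean}
H\,\E\alpha'_{t,\eps}(y)+F_\eps(y)\,t=\int_0^tF_{\eps+s^{2H}}(y)\,ds .
\end{equation}
In particular $\E\alpha'_{t,\eps}(y)$ is bounded by $T/H$ in absolute value, and converges as $\eps\to0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<\gamma<\gamma'<\min(1,\frac1H-\frac32)$. We apply Proposition \ref{main} with $\beta=2H-1$, $\theta=\frac32+\gamma'$ and $\delta=T$, so that $\chi=1-H\gamma'$. Since $H\gamma'<\min(H,1-\frac32H)\le\frac25$, we have $\chi>\max(\frac32H,\frac35)$, and the hypothesis on $\chi$ holds.

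The norms $[G_\eps]_\theta$ are bounded uniformly in $\eps$. Also,
\[
|G_\eps(\xi)e^{-i\xi y}-G_{\eps'}(\xi)e^{-i\xi y'}|\le C|\xi|^{1+\gamma}\big(|y-y'|^\gamma+|\eps-\eps'|^{\gamma/2}\big).
\]
The left side is even and integrable in $\xi$, and $[\,|\xi|^{1+\gamma}]_\theta<\infty$. Taking $t'=0$ in the proposition therefore controls the increments in $(y,\eps)$. For the increments in $t$ we make a separate choice of $\gamma'$, close to $0$, which permits any $\nu<\min(1,\frac32(1-H))$. Together these give, for all $p$,
\begin{equation}\label{kolm}
\|\alpha'_{t,\eps}(y)^\circ-\alpha'_{t',\eps'}(y')^\circ\|_p\le C\big(|t-t'|^\nu+|y-y'|^\gamma+|\eps-\eps'|^{\gamma/2}\big).
\end{equation}
This yields convergence in $L^p$. By Kolmogorov's criterion, the continuous field $\alpha'_{t,\eps}(y)^\circ$ is almost surely H\"older continuous on bounded sets of $(t,y,\eps)$ with $\eps>0$, with any exponents smaller than those in \eqref{kolm}. Hence it converges locally uniformly as $\eps\to0$, to a field with the stated regularity.

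It remains to add the mean. Since $|F_a|\le\frac12$ and $f_{\eps+s^{2H}}\le s^{-H}$, the right side of \eqref{mean} is Lipschitz in $(t,y)$, uniformly in $\eps$. It converges pointwise, and therefore locally uniformly to a Lipschitz function.
\end{proof}

{\bf Remark:} The proof of \eqref{kolm} also works for $\beta=0$, because then $\chi=2-2H-H\gamma'>1-\frac H2>\frac23$. Thus for all $H<2/3$ the centered approximations of $\hat\alpha'_t(y)$ converge in every $L^p$, and $\hat\alpha'_t(y)-\E\hat\alpha'_t(y)$ is jointly H\"older continuous with the exponents of Theorem \ref{thm1}. Continuity in $y$ after such a renormalization was conjectured for $1/2<H<2/3$ in \cite{JM2}. (The mean is multiplied by $t$ there; the two renormalizations agree at $t=1$.)

\section{The limit theorem for $H\ge2/3$}\label{sec:limit}

We first collect three tools. The first concerns local time and is valid for all $H$. Recall that $\sup_x\|L^x_T\|_2<\infty$ (see \cite{Berman,GH}). Since $(B_s-B_{s-r})_{r\le s}$ is again an fBm, $L_s^{B_s-x}$ has the law of $L^x_s$. Thus
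\begin{equation}\label{loc}
\sup_{s\le T,\ x\in\R}\|L_s^{B_s-x}\|_2<\infty .
\end{equation}
For continuous $\varphi$, the occupation formula and the joint continuity of $L$ give
\begin{equation}\label{locconv}
\int_0^s\varphi(r)f_\eps(B_s-B_r-y)\,dr\longrightarrow\int_0^s\varphi(r)\,L^{B_s-y}(dr)\quad\text{a.s.},
\end{equation}
and by \eqref{loc} the left side has $L^2$ norm at most $C\sup|\varphi|$.

The second tool is a special case of Jacod's stable limit theorem \cite[Theorem IX.7.28]{JS}. The general statement has a further condition on martingales orthogonal to $W$. It is void here, since in our filtration such martingales are constant.

\begin{theorem}[Jacod]\label{jacod}
Let $n\to\infty$ along a sequence, and put $t_j=j/n$. For each term of the sequence, let $Z_j$, $0\le j<nT$, be $\FF_{t_{j+1}}$-measurable variables with $\E_{t_j}Z_j=0$. Suppose that $\sum_j\E Z_j^4\to0$ and that for every $t\le T$, in probability,
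\[
\sum_{j<\lfloor nt\rfloor}\E_{t_j}Z_j^2\to\Lambda_t,\qquad
\sum_{j<\lfloor nt\rfloor}\E_{t_j}[Z_j(W_{t_{j+1}}-W_{t_j})]\to0,
\]
where $\Lambda$ is adapted and absolutely continuous. Then the process $\sum_{j<\lfloor nt\rfloor}Z_j$ converges stably in the Skorohod space to $\widetilde W_{\Lambda_t}$, where $\widetilde W$ is a Brownian motion independent of $W$.
\end{theorem}

The third tool, proved in Appendix \ref{app:freq}, describes the occupation measure at high frequencies. Let $\phi$ be a bounded, almost everywhere continuous real function which vanishes outside $[0,T]$. For $\xi,\eta\in\R$ put $m(\xi):=(1+|\xi|)^{-1/H}$ and
\begin{gather*}
\Phi_\phi(\xi):=\int\phi(r)e^{i\xi B_r}\,dr,\\
U_\phi(\xi):=|\xi|^{1/H}\Phi_\phi(\xi)\overline{\Phi_\phi(\xi-\eta)},\qquad
V_\phi:=b_H\Phi_{\phi^2}(\eta).
\end{gather*}

\begin{lemma}\label{freq}
Let $H>1/2$. In what follows the constants do not depend on $\xi$ or $\eta$, and the limits are taken with $\eta$ fixed.
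\begin{itemize}
\item[(i)] $\|\Phi_\phi(\xi)\|_4^2\le Cm(\xi)$.
\item[(ii)] As $\min(|\xi|,|\xi'|,|\xi-\xi'|,|\xi+\xi'|)\to\infty$,
\[
\E\big[(U_\phi(\xi)-V_\phi)\overline{(U_\phi(\xi')-V_\phi)}\big]\to0.
\]
\item[(iii)] Suppose that $a\ge0$ and that $\phi$ vanishes on $[0,a+h)$ for some $h>0$. Then $\E_aU_\phi(\xi)\to\E_aV_\phi$ in $L^2$ as $|\xi|\to\infty$, and
\[
\big|\E_a[\Phi_\phi(\xi)\overline{\Phi_\phi(\xi-\eta)}]\big|\le Ce^{-c\eta^2}m(\xi)^{1/2}m(\xi-\eta)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\eps\le1/2$ and $\beta=2H-1\in[\frac13,1)$, and put
\[
N_\eps:=\int_{|\xi|>1}|\xi|^{2-2/H}e^{-\eps\xi^2}\,d\xi .
\]
The substitution $x=\eps\xi^2$ shows that
\begin{equation}\label{Neps}
\sigma_\eps^2\sim\frac{b_H^2}{2\pi}N_\eps\to\infty,\qquad [G_\eps]_{1/H}^2=\int_\R G_\eps^2\,m^2\,d\xi\le C\sigma_\eps^2 .
\end{equation}
In this proof Proposition \ref{main} is used with $\theta=1/H$ and $\nu=1/2$, which is allowed because $\chi=3H/2\ge1$.

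\medskip
{\bf Step 1: Reduction to blocks.} For $n\ge2$ let $\tau=1/n$ and $t_j=j\tau$. For $0\le j<nT$ define $J_j:=[t_j+\tau^3,t_{j+1}]$, $\phi_j(r):=(t_j-r)^\beta1_{[0,t_j]}(r)$, and
\[
D_j:=-\int_{J_j}\int_0^{t_j}\phi_j(r)f'_\eps(B_s-B_r-y)\,dr\,ds,\qquad S_t:=\sum_{j<\lfloor nt\rfloor}D_j .
\]
We claim that, with constants independent of $n$ and $\eps$,
\begin{equation}\label{block}
\Big\|\sup_{t\le T}|\alpha'_{t,\eps}(y)^\circ-S_t^\circ|\Big\|_2\le C\sigma_\eps\tau^{c}.
\end{equation}

At a grid point, $\alpha'_{t,\eps}(y)-S_t$ has two parts. The first is a sum of at most $nT$ increments of $\alpha'_{\cdot,\eps}(y)$ over intervals of length $\tau^3$. After centering, its $L^p$ norm is at most $Cn\sigma_\eps\tau^{3/2}$. The second is $X_t(k)$, where $k$ is as in \eqref{kernel} but with $(s-r)^\beta$ replaced by $\sum_j1_{J_j}(s)((s-r)^\beta-\phi_j(r))$. Note that
\begin{equation}\label{weights}
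0\le(s-r)^\beta-\phi_j(r)\le\min\big((s-r)^\beta,\tau^\beta\big),\qquad s\in J_j,\ 0\le r\le s.
\end{equation}
On $\{s-r\le\sqrt\tau\}$ we use the proposition with $\delta=\sqrt\tau$. On the complement we bound \eqref{weights} by $\tau^{\beta/2}(s-r)^\beta$ and take $\delta=T$. So at every grid point
\[
\|\alpha'_{t,\eps}(y)^\circ-S_t^\circ\|_p\le C\sigma_\eps\tau^{c_1},\qquad c_1:=\tfrac12\min(c_0,\beta).
\]
Taking $p=2/c_1$, we find that the maximum over the grid has norm at most $C\sigma_\eps\tau^{c_1/2}$. By the proposition and Kolmogorov's criterion, the $\frac13$-H\"older seminorm of $\sigma_\eps^{-1}\alpha'_{\cdot,\eps}(y)^\circ$ is bounded in $L^2$. This handles the times between grid points and proves \eqref{block}.

\medskip
{\bf Step 2: The martingale differences.} Let $Z_j:=\sigma_\eps^{-1}(D_j-\E_{t_j}D_j)$. The variable $D_j$ is an increment over $[t_j,t_{j+1}]$ of a process $X(k)$ with $|k|\le(s-r)^\beta|G_\eps|$. Hence $\|D_j^\circ\|_4\le C\sigma_\eps\tau^{1/2}$, and
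\begin{equation}\label{lyap}
\sum_j\E Z_j^4\le C\tau .
\end{equation}
For $s\in J_j$, the law of $B_s$ given $\FF_{t_j}$ is normal, with deterministic variance $v_s\ge c\tau^{6H}$. Let $r\le t_j$ and $x=\E_{t_j}B_s-B_r-y$. Then $\E_{t_j}f'_\eps(B_s-B_r-y)=f'_{\eps+v_s}(x)$, and Gaussian integration by parts gives
\[
\E_{t_j}\big[f'_\eps(B_s-B_r-y)(W_{t_{j+1}}-W_{t_j})\big]=f''_{\eps+v_s}(x)\int_{t_j}^sK(s-u)\,du .
\]
So there are deterministic constants $C_n$, independent of $\eps$, such that
\begin{equation}\label{drift}
|\E_{t_j}D_j|+\big|\E_{t_j}[D_j(W_{t_{j+1}}-W_{t_j})]\big|\le C_n .
\end{equation}

\medskip
{\bf Step 3: Conditional variances.} Put $\Lambda^j:=\int_{J_j}\int\phi_j(r)^2L^{B_s-y}(dr)\,ds$. We show that for fixed $n$ and $j$,
\begin{equation}\label{condvar}
\sigma_\eps^{-2}\,\E_{t_j}D_j^2\longrightarrow\E_{t_j}\Lambda^j\quad\text{in }L^1\text{ as }\eps\to0 .
\end{equation}
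Constants may depend on $n$ in this step. Write $a=t_j$, $\phi=\phi_j$ and $\psi=1_{J_j}$. Then
\[
D_j=\frac{-i}{2\pi}\int_\R G_\eps(\xi)e^{-i\xi y}\,\overline{\Phi_\phi(\xi)}\,\Phi_\psi(\xi)\,d\xi .
\]
Since $D_j$ is real and $\Phi_\phi$ is $\FF_a$-measurable, we have
\[
\E_aD_j^2=\frac{N_\eps}{4\pi^2}\int_\R e^{-i\eta y}R_\eps(\eta)\,d\eta,
\]
where
\[
R_\eps(\eta):=\frac1{N_\eps}\int_\R G_\eps(\xi)G_\eps(\xi-\eta)\,\overline{\Phi_\phi(\xi)}\Phi_\phi(\xi-\eta)\,\E_a\big[\Phi_\psi(\xi)\overline{\Phi_\psi(\xi-\eta)}\big]\,d\xi .
\]
By Lemma \ref{freq}(i) and (iii), the Cauchy--Schwarz inequality and \eqref{Neps},
\begin{equation}\label{dom}
\|R_\eps(\eta)\|_1\le\frac{Ce^{-c\eta^2}}{N_\eps}\int_\R|G_\eps m|(\xi)\,|G_\eps m|(\xi-\eta)\,d\xi\le Ce^{-c\eta^2}.
\end{equation}

Now fix $\eta$. We have $|G'_\eps|\le1$ and $\int|\xi|m(\xi)^2d\xi<\infty$. So we may replace $G_\eps(\xi-\eta)$ by $G_\eps(\xi)$, and discard $|\xi|\le1$, at a cost of $O(1/N_\eps)$ in $L^1$. What remains of $R_\eps(\eta)$ is
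\[
\int\overline{U_\phi(\xi)}\;\E_aU_\psi(\xi)\,\pi_\eps(d\xi),\qquad
\pi_\eps(d\xi):=N_\eps^{-1}|\xi|^{2-2/H}e^{-\eps\xi^2}1_{\{|\xi|>1\}}\,d\xi .
\]
The probability measure $\pi_\eps$ has density at most $1/N_\eps$. Hence for each $M$ the set on which $\min(|\xi|,|\xi'|,|\xi-\xi'|,|\xi+\xi'|)\le M$ has $\pi_\eps\otimes\pi_\eps$-measure at most $8M/N_\eps$, which tends to $0$. The variables $U_\phi(\xi)$ and $U_\psi(\xi)$ are bounded in $L^2$ by Lemma \ref{freq}(i). Parts (ii) and (iii) of the lemma therefore give
\[
\Big\|\int U_\phi\,d\pi_\eps-V_\phi\Big\|_2\to0,\qquad\int\|\E_aU_\psi-\E_aV_\psi\|_2\,d\pi_\eps\to0 .
\]
It follows that $R_\eps(\eta)\to\overline{V_\phi}\,\E_aV_\psi$ in $L^1$. By \eqref{dom} and \eqref{Neps}, $\sigma_\eps^{-2}\E_aD_j^2$ converges in $L^1$ to
\[
\frac1{2\pi}\int_\R\int_{J_j}\int\phi(r)^2\,\E_ae^{i\eta(B_s-B_r-y)}\,dr\,ds\,d\eta=\int_{J_j}\int\phi(r)^2p_s(B_r+y)\,dr\,ds,
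\]
where $p_s$ is the conditional density of $B_s$ given $\FF_a$. By the occupation formula,
\begin{align*}
\int\phi(r)^2p_s(B_r+y)\,dr&=\int_\R p_s(x+y)\int\phi(r)^2L^x(dr)\,dx\\
&=\E_a\int\phi(r)^2L^{B_s-y}(dr).
\end{align*}
This proves \eqref{condvar}.

\medskip
{\bf Step 4: Convergence.} By \eqref{loc}, $\|\Lambda^j\|_2\le C\tau$. The variables $\Lambda^j-\E_{t_j}\Lambda^j$ are orthogonal, so their partial sums have $L^2$ norm at most $C\tau^{1/2}$. By \eqref{loc} and \eqref{weights}, $\Lambda_t(y)-\sum_{j<\lfloor nt\rfloor}\Lambda^j$ has $L^2$ norm at most $C\tau^\beta$. Thus
\begin{equation}\label{sumL}
\sum_{j<\lfloor nt\rfloor}\E_{t_j}\Lambda^j\longrightarrow\Lambda_t(y)\quad\text{in }L^2\text{ as }n\to\infty .
\end{equation}
Take any sequence $\eps\to0$. By \eqref{condvar} we can let $n=n(\eps)\to\infty$ so slowly that
\[
\frac{nC_n}{\sigma_\eps}+\sum_j\big\|\sigma_\eps^{-2}\E_{t_j}D_j^2-\E_{t_j}\Lambda^j\big\|_1\longrightarrow0 .
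\]
The hypotheses of Theorem \ref{jacod} then follow from \eqref{lyap}, \eqref{drift} and \eqref{sumL}. Moreover, by \eqref{mean}, \eqref{block} and \eqref{drift},
\[
\sup_{t\le T}\Big|\sigma_\eps^{-1}\alpha'_{t,\eps}(y)-\sum_{j<\lfloor nt\rfloor}Z_j\Big|\longrightarrow0\quad\text{in }L^2.
\]
Since $\alpha'_{\cdot,\eps}(y)$ and the limit are continuous, we obtain stable convergence in $C[0,T]$.

\medskip
{\bf Step 5: The limit is not normal.} Fix $t>0$ and write $\Lambda=\Lambda_t(y)$. The centered variable $\widetilde W_\Lambda$ has second moment $\E\Lambda$ and fourth moment $3\E\Lambda^2$. If it were normal or degenerate, $\Lambda$ would be almost surely constant. Let $b(s)=\E[B_sB_t]$, which is strictly increasing on $[0,t]$. By \eqref{locconv} and the Cameron--Martin formula,
\[
\E\big[\Lambda e^{\lambda B_t-\lambda^2t^{2H}/2}\big]=\int_0^t\int_0^s(s-r)^{4H-2}f_{(s-r)^{2H}}\big(\lambda(b(s)-b(r))-y\big)\,dr\,ds .
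\]
This is positive at $\lambda=0$. The integrand is at most $(s-r)^{3H-2}$, so the integral tends to $0$ as $\lambda\to\infty$. Hence $\Lambda$ is not constant.

Finally, tightness of $\alpha'_{t,\eps}(y)$ along a sequence would force $\widetilde W_\Lambda=0$ almost surely, because $\sigma_\eps\to\infty$.
\end{proof}

\section{The Tanaka formula}\label{sec:tanaka}

For $\kappa\in\R$, the Watanabe space $\D^{\kappa,2}$ consists of the formal Wiener chaos expansions $Z=\sum_nI_n(g_n)$ for which
\[
\|Z\|_{\kappa,2}^2:=\sum_{n\ge0}(1+n)^\kappa\,\E[I_n(g_n)^2]<\infty .
\]
For $\zeta$ in the first chaos, $\EE(\zeta):=\exp(\zeta-\frac12\E\zeta^2)$ belongs to all of these spaces. So $Z\mapsto\E[Z\EE(\zeta)]$ extends continuously to each of them.

Call $\zeta$ {\it regular} if $b_\zeta(s):=\E[\zeta B_s]$ is of class $C^1$. By \eqref{mvn} this includes $\zeta=\int g\,dW$ for all $g\in C_c^\infty(\R)$, so the pairings with regular $\zeta$ determine $Z$. We use the $S$-transform description of the WIS integral (see \cite{Bender}): $Z=\int_0^tu_s\,dB_s$ means that
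\begin{equation}\label{wis}
\E[Z\EE(\zeta)]=\int_0^t\E[u_s\EE(\zeta)]\,b'_\zeta(s)\,ds\quad\text{for all regular }\zeta .
\end{equation}
The right side is the $S$-transform of the Wick integral $\int_0^tu_s\diamond W^H(s)\,ds$ used in \cite{JM}, where $W^H$ is fractional white noise.

\begin{proof}[Proof of Theorem \ref{thm3}]
{\bf Step 1: Existence for $H\ge2/3$.} Let $P_\rho Z:=\sum_n\rho^nI_n(g_n)$ for $\frac12\le\rho<1$. If $\kappa<0$, then $\int_{1/2}^1(1-\rho)^{-\kappa-1}\rho^{2n}d\rho$ is comparable to $(1+n)^\kappa$. Hence
\begin{equation}\label{equiv}
\|Z\|^2_{\kappa,2}\asymp\int_{1/2}^1(1-\rho)^{-\kappa-1}\|P_\rho Z\|_2^2\,d\rho .
\end{equation}
Mehler's formula gives
\begin{equation}\label{mehler}
P_\rho e^{i\xi(B_s-B_r)}=e^{i\rho\xi(B_s-B_r)}e^{-(1-\rho^2)\xi^2(s-r)^{2H}/2}.
\end{equation}
Thus $P_\rho X_t(k)=X_t(k_\rho)$, where
\[
k_\rho(r,s,\xi)=\rho^{-1}k(r,s,\xi/\rho)\,e^{-(\rho^{-2}-1)\xi^2(s-r)^{2H}/2}.
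\]

Given $\kappa<\frac1H-\frac32$, choose $\gamma$ with $\frac32-\frac1H<\gamma<\min(-\kappa,\frac12)$. Let $k$ be the kernel of $\alpha'_{t,\eps}(y)-\alpha'_{t,\eps'}(y)$, and let $q(\xi)=|\xi|^{-\gamma}|G_\eps(\xi)-G_{\eps'}(\xi)|$. From $e^{-x}\le x^{-\gamma/2}$ we get
\[
|k_\rho(r,s,\xi)|\le C(1-\rho)^{-\gamma/2}(s-r)^{2H-1-H\gamma}q(\xi/\rho).
\]
Proposition \ref{main} applies with $\beta=2H-1-H\gamma$ and $\theta=1/H$, since $\chi=H(\frac32-\gamma)>H$. It gives
\[
\|P_\rho X_t(k)^\circ\|_2^2\le C(1-\rho)^{-\gamma}[q]_{1/H}^2 .
\]
By \eqref{equiv} and $\gamma<-\kappa$, we conclude that $\|X_t(k)^\circ\|_{\kappa,2}\le C[q]_{1/H}$. Since $2-2\gamma-2/H<-1$, dominated convergence shows that $[q]_{1/H}\to0$ as $\eps,\eps'\to0$. The means converge by \eqref{mean}. So $\alpha'_{t,\eps}(y)$ converges in $\D^{\kappa,2}$.

\medskip
{\bf Step 2: The formula.} Let $H\in(0,1)$, let $\zeta$ be regular, and write $b=b_\zeta$. By the Cameron--Martin formula,
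\[
\E[F_\eps(B_s-B_r-y)\EE(\zeta)]=F_{\eps+(s-r)^{2H}}\big(b(s)-b(r)-y\big),
\]
and likewise with $f$ or $f'$ in place of $F$. We differentiate in $s$, using $\partial_aF_a=\frac12f_a'$, and integrate over $0\le r\le s\le t$. The result is \eqref{wis} for
\begin{align*}
Z&=H\alpha'_{t,\eps}(y)+F_\eps(y)\,t+\int_0^tF_\eps(B_t-B_r-y)\,dr,\\
u_s&=\int_0^sf_\eps(B_s-B_r-y)\,dr .
\end{align*}
Let $\eps\to0$. We have $F_\eps\to\frac12\sgn$ boundedly. So $Z$ converges in every $L^p$ if $H<2/3$, by Theorem \ref{thm1}, and in $\D^{\kappa,2}$ if $H\ge2/3$, by Step 1. By \eqref{locconv} and the $L^2$ bound following it, $\E[u_s\EE(\zeta)]\to\E[L_s^{B_s-y}\EE(\zeta)]$ boundedly in $s$. Hence \eqref{wis} passes to the limit. This proves both the existence of the stochastic integral and \eqref{tanaka}.

The last integral in \eqref{tanaka} equals $\int_\R\sgn(B_t-x-y)L^x_t\,dx$, which is continuous in $(t,y)$. Together with Theorem \ref{thm1}, this gives the continuous version in (i).

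\medskip
{\bf Step 3: Sharpness.} Let $H\ge2/3$, $y=0$ and $t>0$. Denote by $\lambda,\lambda'$ the variances of $B_s-B_r$ and $B_{s'}-B_{r'}$, and by $\mu$ their covariance. We have $\mu\ge0$ because $H>1/2$. A Gaussian integration based on \eqref{kernel} and \eqref{mehler} gives
\[
\|P_\rho\alpha'_{t,\eps}(0)\|_2^2=\frac1{2\pi}\int\frac{\rho^2\mu\,(s-r)^{2H-1}(s'-r')^{2H-1}}{\big((\lambda+\eps)(\lambda'+\eps)-\rho^4\mu^2\big)^{3/2}}\,dr\,ds\,dr'\,ds',
\]
the integral being over $0\le r\le s\le t$ and $0\le r'\le s'\le t$. The operator $P_\rho$ maps each $\D^{\kappa,2}$ continuously into $L^2$. By monotone convergence the identity therefore persists at $\eps=0$.

We keep only the region where $r\le t/8$, $t/2\le s\le3t/4$, and $(r',s')=(r+u,s+v)$ with $u,v\in[0,t/8]$. There the numerator is bounded below by a positive constant depending on $t$, and
\[
\lambda\lambda'-\mu^2\le\lambda\Var\big((B_{s'}-B_{r'})-(B_s-B_r)\big)\le C(u^{2H}+v^{2H}).
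\]
Consequently
\[
\|P_\rho\alpha'_t(0)\|_2^2\ge c\int_0^{t/8}\int_0^{t/8}\frac{du\,dv}{(1-\rho+u^{2H}+v^{2H})^{3/2}} .
\]
If $H=2/3$, the right side tends to infinity as $\rho\to1$, so $\alpha'_t(0)\notin L^2=\D^{0,2}$. If $H>2/3$, it is at least $c(1-\rho)^{1/H-3/2}$, so \eqref{equiv} diverges at $\kappa=\frac1H-\frac32$. The same conclusions hold for the stochastic integral, which differs from $H\alpha'_t(0)$ by a bounded random variable.
\end{proof}

{\bf Remark:} We have proved sharpness in Theorem \ref{thm3}(ii) only at $y=0$, although Theorem \ref{thm2} suggests that it holds at every level. We also have not shown that the H\"older exponents in Theorem \ref{thm1} are optimal. At $H=1/2$ the time exponent $3/4$ agrees with the $4/3$-variation found in \cite{RW}.

\appendix

\section{Moment bounds for fBm}\label{app:mom}

Here we prove Proposition \ref{main}. We need a conditional form of Berman's local nondeterminism \cite{Berman}. For $0\le s_0<s_1<\dots<s_n$, with $c$ depending on $n$,
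\begin{equation}\label{lnd}
\Big|\E_{s_0}\exp\Big(i\sum_{j=1}^n\xi_jB_{s_j}\Big)\Big|\le\exp\Big(-c\sum_{j=1}^n\eta_j^2(s_j-s_{j-1})^{2H}\Big),
\end{equation}
where $\eta_j:=\xi_j+\dots+\xi_n$. To see this, consider the covariance matrix, given $\FF_{s_0}$, of the variables $(B_{s_j}-B_{s_{j-1}})/(s_j-s_{j-1})^H$. Its trace is at most $n$. Its determinant is a product of successive conditional variances, each at least $c_H^2/2H$ by \eqref{mvn}. So its least eigenvalue is bounded below, which gives \eqref{lnd}.

For $\ell>0$ let $m_\ell(\xi):=(\ell^{-H}+|\xi|)^{-1/H}$, so that $m=m_1$. We have
\begin{equation}\label{mprop}
\int_0^{2\ell}e^{-c\xi^2v^{2H}}dv\le Cm_\ell(\xi),\quad\ \int_\R m_\ell\,d\xi=C\ell^{1-H},\quad\ m_\ell*m_\ell\le C\ell^{1-H}m_\ell .
\end{equation}
The first two facts follow by scaling. The third holds because one of $|\eta|$, $|\xi-\eta|$ is at least $|\xi|/2$. From now on $p$ is an even integer, and $q\ge0$ is even and integrable.

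\begin{lemma}\label{one}
Let $I\subset[0,T]$ be an interval of length at most $\tau$, and let $\phi$ be a measurable complex function with $|\phi|\le1$. Then
\[
\Big\|\int_I\phi(r)e^{i\xi B_r}\,dr\Big\|_p^2\le C\tau\,m_\tau(\xi).
\]
\end{lemma}

\begin{proof}
Expand the $p$-th absolute moment, order the times, and apply \eqref{lnd} with $s_0=\inf I$ and $\xi_j=\pm\xi$. For even $j$, the number $\eta_j$ is an odd multiple of $\xi$, so the integral over $s_j-s_{j-1}$ is at most $Cm_\tau(\xi)$. Each of the other $p/2$ integrals is at most $\tau$.
\end{proof}

\begin{lemma}\label{rect}
Let $I,J\subset[0,T]$ be intervals with $\sup I\le\inf J$. Suppose that one of them has length at most $\tau$, and the other has length at most $2\ell$. If $|k(r,s,\xi)|\le q(\xi)$, then
\[
\Big\|\int_J\int_I\int_\R k(r,s,\xi)e^{i\xi(B_s-B_r)}\,d\xi\,dr\,ds\Big\|_p^2\le C\tau\ell^{1-H}\int_\R q^2m_\tau m_\ell\,d\xi .
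\]
\end{lemma}

\begin{proof}
Since $(B_T-B_{T-u})_{u\le T}$ is an fBm, we may assume that $|I|\le\tau$ and $|J|\le2\ell$. Let $s_0=\inf J$. The variable to be estimated has the form $Z=\int_J\int_\R\psi(s,\xi)e^{i\xi B_s}\,d\xi\,ds$, where $\psi$ is $\FF_{s_0}$-measurable. By Lemma \ref{one},
\[
\|\psi(s,\xi)\|_p\le\Psi(\xi):=Cq(\xi)\big(\tau m_\tau(\xi)\big)^{1/2}.
\]
As $\Psi$ is even, $\overline Z$ has the same form with the same bound. We expand $\E|Z|^p$, order the times, and condition on $\FF_{s_0}$. Using \eqref{lnd}, H\"older's inequality for the factors $\psi$, and then \eqref{mprop}, we obtain
\[
\E|Z|^p\le C\int_{\R^p}\prod_{j=1}^p\Psi(\eta_j-\eta_{j+1})\prod_{j=1}^pm_\ell(\eta_j)\,d\eta,\qquad\eta_{p+1}:=0 .
\]
Apply the Cauchy--Schwarz inequality for the measure $\prod_jm_\ell(\eta_j)\,d\eta$, separating the factors $\Psi$ with odd $j$ from those with even $j$. Put $A=\int\Psi^2m_\ell$ and $A'=\int\Psi^2\,(m_\ell*m_\ell)$. The two resulting integrals factorize. They equal $(A')^{p/2}$ and $(\int m_\ell)(A')^{p/2-1}A$, respectively. By \eqref{mprop} each is at most $C(\ell^{1-H}A)^{p/2}$. Thus $\|Z\|_p^2\le C\ell^{1-H}A$.
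\end{proof}

The next lemma exploits the cancellation along a strip parallel to the diagonal.

\begin{lemma}\label{strip}
Let $\frac12\le\omega\le1$ with $\omega>H$. Suppose that $|k(r,s,\xi)|\le q(\xi)1_{\{\ell<s-r\le2\ell\}}$. Put $\tau=t-t'>0$ and $Z=X_t(k)-X_{t'}(k)$. Then
\[
\|Z^\circ\|_p\le C\max\big((\tau/\ell)^{1/2},(\tau/\ell)^\omega\big)\,\ell^{1-H/2}\Big(\int_\R q^2m_{\tau\wedge\ell}\,m_\ell\,d\xi\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
If $\tau\le\ell$, apply Lemma \ref{rect} with $J=[t',t]$ and $I=[(t'-2\ell)^+,t']$.

Suppose that $\tau>\ell$, and put $Q=(\int q^2m_\ell^2)^{1/2}$. Divide $[t',t]$ into $\lceil\tau/\ell\rceil$ equal intervals $[a_j,a_{j+1}]$. Their common length lies in $[\ell/2,\ell]$. Let $Z_j=X_{a_{j+1}}(k)-X_{a_j}(k)$, and let $u_j=a_j-2\ell$, which may be negative. Only values $r\in[u_j,a_j]$ contribute to $Z_j$, so Lemma \ref{rect} gives $\|Z_j\|_p\le C\ell^{1-H/2}Q$. We write
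\[
Z^\circ=\sum_j(Z_j-\E_{u_j}Z_j)+\sum_j(\E_{u_j}Z_j-\E Z_j)=:M+R .
\]
The variable $Z_j$ is $\FF_{a_{j+1}}$-measurable, and $a_{j+1}\le u_{j+5}$. So within each residue class of $j$ modulo $5$ the terms of $M$ are martingale differences. By the inequalities of Burkholder and Minkowski,
\[
\|M\|_p\le C(\tau/\ell)^{1/2}\ell^{1-H/2}Q .
\]

For $R$ we apply It\^o's formula to the exponential martingale $v\mapsto\E_ve^{i\xi(B_s-B_r)}$. This gives
\[
\big(\E_ue^{i\xi(B_s-B_r)}\big)^\circ=i\xi\int_{-\infty}^u\E_v\big[e^{i\xi(B_s-B_r)}\big]\big(K(s-v)-K(r-v)\big)\,dW_v .
\]
If $v\le r$ and $s-r>\ell$, the conditional expectation in the integrand has modulus at most $e^{-c\xi^2\ell^{2H}}$. Since $u_j\le r$ in $Z_j$, the stochastic Fubini theorem gives $R=\int_\R h(v)\,dW_v$, where $h$ is adapted and obeys the deterministic bound
\[
|h(v)|\le A\int_\ell^{2\ell}\int_{t'}^td_x(s-x-v)\,ds\,dx .
\]
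Here $d_x(z):=|K(z+x)-K(z)|1_{\{z>0\}}$ and
\[
A:=\int_\R|\xi|q(\xi)e^{-c\xi^2\ell^{2H}}d\xi\le C\ell^{-1-3H/2}Q,
\]
the last step by the Cauchy--Schwarz inequality and scaling.

Define $b\in[1,2]$ by $1/b=\frac32-\omega$. The function $d_1$ is locally square integrable and is $O(z^{H-3/2})$ at infinity. Since $\omega>H$, it belongs to $L^b(\R)$, and scaling gives $\|d_x\|_{L^b(\R)}\le Cx^{H+1-\omega}$. Young's convolution inequality now yields
\[
\|h\|_{L^2(\R)}\le CA\,\ell\,\tau^\omega\ell^{H+1-\omega}\le C(\tau/\ell)^\omega\ell^{1-H/2}Q .
\]
By the Burkholder--Davis--Gundy inequality, $\|R\|_p$ satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The hypotheses allow us to choose $\omega\in[\frac12,1]$ with $\omega\ge\nu$ and $H<\omega<\chi$. Put $c_0=\chi-\omega$ and $\tau=t-t'>0$. We split $X_t(k)-X_{t'}(k)$ into the contributions $Z_\ell$ of the strips $\ell<s-r\le2\ell$, where $\ell=2^{-i}\delta$ and $i\ge1$. This series converges in $L^\infty$, since $\beta>-1$ and $q$ is integrable. On each strip $|k|\le C\ell^\beta q$. We also have $m_\ell\le\min(\ell,Cm)$ for $\ell\le T$, so
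\begin{equation}\label{interp}
m_\ell(\xi)\le C\ell^{1-a}(1+|\xi|)^{-a/H},\qquad0\le a\le1 .
\end{equation}

{\bf Case 1:} $\ell<\tau$. Lemma \ref{strip} and \eqref{interp} with $a=H\theta$ give
\[
\|Z_\ell^\circ\|_p\le C\ell^\beta(\tau/\ell)^\omega\ell^{1-H/2}\ell^{1-H\theta}[q]_\theta=C\tau^\omega\ell^{\chi-\omega}[q]_\theta .
\]

{\bf Case 2:} $\ell\ge\tau$. Let $a=(2H\theta-1)^+$. We use \eqref{interp} with exponent $a$ for $m_\tau$, and with exponent $2H\theta-a\in[0,1]$ for $m_\ell$. Since $1-\frac a2=\min(1,\frac32-H\theta)\ge\nu$, Lemma \ref{strip} gives
\[
\|Z_\ell^\circ\|_p\le C(\tau/\ell)^{1-a/2}\ell^\chi[q]_\theta\le C\tau^\nu\ell^{\chi-\nu}[q]_\theta .
\]

In both cases $\|Z_\ell^\circ\|_p\le C\tau^\nu\ell^{c_0}[q]_\theta$. Summing over $\ell$ proves the proposition.
\end{proof}

\section{The occupation measure at high frequencies}\label{app:freq}

\begin{proof}[Proof of Lemma \ref{freq}]
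Part (i) follows from Lemma \ref{one}. For the other parts, we write $r'=r+v|\xi|^{-1/H}$ and $Y=\xi(B_{r'}-B_r)$. Then $\Var Y=|v|^{2H}$, and
\begin{equation}\label{Urep}
U_\phi(\xi)=\int\!\!\int\phi(r)\phi(r')\,e^{iY+i\eta B_r}\,dv\,dr .
\end{equation}
For almost every $r$ and all $v$, we have $\phi(r')\to\phi(r)$ as $|\xi|\to\infty$. The covariance of $B$ is Lipschitz on $[0,T]^2$ because $H>1/2$. So for fixed $v$,
\begin{equation}\label{cov}
\Cov(Y,B_x)=O(|\xi|^{1-1/H})\longrightarrow0,\qquad x\in[0,T].
\end{equation}

\medskip
{\bf Part (ii).} It suffices to show that $\E[U_\phi(\xi)\overline{V_\phi}]$ and $\E[U_\phi(\xi)\overline{U_\phi(\xi')}]$ both tend to $\E|V_\phi|^2$. For the first, \eqref{cov} gives
\[
\E e^{iY+i\eta(B_r-B_x)}\longrightarrow e^{-|v|^{2H}/2}\,\E e^{i\eta(B_r-B_x)} .
\]
Since $\Var(Y+\eta(B_r-B_x))\ge\frac12|v|^{2H}-\eta^2T^{2H}$, dominated convergence applies.

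The second expectation is $|\xi\xi'|^{1/H}$ times an integral over four times $r_1,r_1',r_2,r_2'$. These carry the frequencies $\eta-\xi$, $\xi$, $\xi'-\eta$ and $-\xi'$, whose sum is $0$. For $j=1,2$ let $I_j$ be the interval with endpoints $r_j$ and $r_j'$. By symmetry we may assume that $2|\eta|+1\le|\xi|\le|\xi'|$.

\medskip
{\bf Case 1:} $I_1$ and $I_2$ overlap. The two largest times then belong to different pairs. In \eqref{lnd} we therefore have $|\eta_3|=|\xi\pm\xi'|+O(1)$, while each of $|\eta_2|$, $|\eta_4|$ is at least $|\xi|/2$. By \eqref{mprop}, each such ordering contributes at most
\[
C|\xi\xi'|^{1/H}m(\xi)^2m(\xi\pm\xi')\le C\,\frac{m(\xi)\,m(\xi\pm\xi')}{m(\xi')},
\]
where $C$ may depend on $\eta$. One of $|\xi|$, $|\xi\pm\xi'|$ is at least $|\xi'|/2$. So one factor in the numerator is at most $Cm(\xi')$, and the other tends to $0$. This case is negligible.

\medskip
{\bf Case 2:} $I_1$ and $I_2$ are disjoint. We use the variables $(r_j,v_j)$ and $Y_j$ of \eqref{Urep} for each pair. By \eqref{lnd}, the integrand is at most $C\exp(-c|v_1|^{2H}-c|v_2|^{2H})$. For fixed $v_1,v_2$ and $r_1\ne r_2$, the intervals are eventually disjoint, and $\Cov(Y_1,Y_2)=O(|\xi\xi'|^{1-1/H})\to0$. Together with \eqref{cov}, this shows that the integrand converges almost everywhere to
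\[
\phi(r_1)^2\phi(r_2)^2\,e^{-(|v_1|^{2H}+|v_2|^{2H})/2}\,\E e^{i\eta(B_{r_1}-B_{r_2})}.
\]
The integral of this function is $\E|V_\phi|^2$, which proves (ii).

\medskip
{\bf Part (iii).} Apply \eqref{lnd} with $s_0=a$ and two times $s_1<s_2$ in the support of $\phi$. Here $\eta_1=\eta$, $s_1-a\ge h$, and $\eta_2$ is $\xi$ or $\eta-\xi$. Hence
\[
\big|\E_a[\Phi_\phi(\xi)\overline{\Phi_\phi(\xi-\eta)}]\big|\le Ce^{-c\eta^2}\big(m(\xi)+m(\xi-\eta)\big).
\]
The ratio $m(\xi)/m(\xi-\eta)$ and its reciprocal are at most $(1+|\eta|)^{1/H}$. The stated bound follows after decreasing $c$.

For $|\xi|\ge2|\eta|$, the same application of \eqref{lnd} gives $|\E_ae^{iY+i\eta B_r}|\le e^{-c|v|^{2H}}$. Since $r,r'\ge a+h$, for fixed $v$ we have
\[
\|\E_aY\|_2^2=\xi^2\int_{-\infty}^a\big(K(r'-u)-K(r-u)\big)^2du\le C\xi^2|r'-r|^2\longrightarrow0 .
\]
With \eqref{cov}, this implies $\Var(Y|\FF_a)\to|v|^{2H}$ and $\Cov(Y,B_r|\FF_a)\to0$. Therefore
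\[
\E_ae^{iY+i\eta B_r}\longrightarrow e^{-|v|^{2H}/2}\,\E_ae^{i\eta B_r}\quad\text{in }L^2 .
\]
Dominated convergence in \eqref{Urep} now gives $\E_aU_\phi(\xi)\to\E_aV_\phi$ in $L^2$.
\end{proof}

\end{document}
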